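\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The splitting of $3$-quasi-Sasakian manifolds]{A short proof of the splitting theorem for $3$-quasi-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cappelletti Montano, De Nicola and Dileo states that a
$3$-quasi-Sasakian manifold is either $3$-cosymplectic or locally the
Riemannian product of a rescaled $3$-Sasakian manifold and a
hyper-K\"{a}hler manifold. We prove it directly from the definitions,
using Cartan's formula and the Frobenius theorem and no linear
connection. Two differentiations of the quaternionic identities along
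the Reeb vector fields produce a symmetric operator $T$ with $T^2=cT$,
whose eigenspaces give the splitting. The argument also shows that the
customary hypothesis of constant rank is superfluous, and that
normality can be replaced by the requirement that the Reeb vector
fields be Killing.
\end{abstract}

\maketitle

\section{Introduction}
An almost $3$-contact metric manifold is called $3$-quasi-Sasakian when
its three structures are normal and have closed fundamental $2$-forms.
The obvious examples are $3$-cosymplectic manifolds, $3$-Sasakian
manifolds with a rescaled metric, and products of the latter with
hyper-K\"{a}hler manifolds. B.~Cappelletti Montano, A.~De Nicola and
G.~Dileo discovered that locally there are no others. In \cite{mag}
they showed that the Reeb vector fields satisfy
$[\xi_\alpha,\xi_\beta]=c\xi_\gamma$ for a constant $c$, and that the
three structures, assumed to have constant rank, have a common rank,
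of the form $4l+1$ if $c=0$ and $4l+3$ if $c\neq0$. In \cite{geometry}
they proved that in the first case the manifold is $3$-cosymplectic,
while in the second it is locally the Riemannian product of a
$3$-$\frac c2$-Sasakian manifold of dimension $4l+3$ and a
hyper-K\"{a}hler manifold; in particular it is $3$-$\frac c2$-Sasakian
when the rank is maximal (Theorem 3.7, Corollary 5.7 and Corollary 4.4
there). Our purpose is to give a short proof of all these statements.

The proof in \cite{geometry} builds on the theory of the rank developed
in \cite{mag}. Its central step is the computation of
${\mathcal L}_{\xi_\alpha}\phi_\beta$, which involves auxiliary
pseudo-Riemannian metrics and their Levi Civita connections, two lemmas
of Tanno \cite{tanno}, the general formula for $\nabla\phi$ and an
analysis by cases. The splitting is then deduced from two
projectability theorems, with the help of integrability lemmas of
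Hitchin and Kashiwada. The later papers \cite{curvature,examples,bande}
quote the result, and we know of no other proof.

We replace the central step by the following observation. The
identities in Lemmas 5.1--5.3 of \cite{mag}, which we prove again in a
few lines, say that on the horizontal distribution
$d\eta_\alpha=g(\cdot,T\phi_\alpha\,\cdot)$ for a single symmetric
operator $T$. Since $T$ can be computed from any one of the three
structures, it is invariant under all three Reeb flows. One more Lie
derivative then gives $T^2=cT$. So either $c=0$ and $T=0$, or $T/c$ is
an orthogonal projection. In the second case each fundamental form is a
sum of two closed forms living on complementary distributions, and the
metric splits because it is determined by the forms. This last
mechanism is not new. The recovery of the structure tensors from three
$2$-forms goes back to Hitchin \cite{hitchin} and is used in
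\cite[\S 5]{geometry}. In the form adopted here it is the
odd-dimensional counterpart of the proof of Theorem 2.5 of Bande and
Cappelletti-Montano \cite{bande}, where the decomposition into closed
forms with complementary kernels is a hypothesis.

The plan of the paper is the following. In \S 2 we fix definitions and
conventions. In \S 3 we prove the equation $T^2=cT$ and read off from
it the constancy of the rank and the cases of rank $4l+1$ and of
maximal rank. The splitting theorem is proved in \S 4. No result on
quasi-Sasakian or $3$-quasi-Sasakian manifolds is assumed in these
sections. In \S 5, which is not needed for the proof, we recover the
transverse geometry of three canonical foliations and show that closed
fundamental forms and Killing Reeb vector fields already characterize
$3$-quasi-Sasakian manifolds.

\section{Preliminaries}
Manifolds are smooth and connected. We use the conventions
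\[
d\eta(X,Y)=X(\eta(Y))-Y(\eta(X))-\eta([X,Y]),\qquad
i_X\omega=\omega(X,\cdot,\dots,\cdot),
\]
so that our $d\eta$ is twice that of \cite{blair1,geometry}.

An \emph{almost contact metric structure} $(\phi,\xi,\eta,g)$ consists
of a $(1,1)$-tensor field, a vector field (the \emph{Reeb vector
field}), a $1$-form and a Riemannian metric such that
\[
\phi^2=-I+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad
g(\phi\,\cdot,\phi\,\cdot)=g-\eta\otimes\eta .
\]
Then $\phi$ is skew-symmetric, $\ker\phi=\langle\xi\rangle$,
$\eta\circ\phi=0$ and $\eta=g(\xi,\cdot)$ (cf. \cite{blair1}). The
\emph{fundamental $2$-form} is $\Phi(X,Y)=g(X,\phi Y)$. The structure
is \emph{normal} if $N=[\phi,\phi]+d\eta\otimes\xi$ vanishes, where
\[
[\phi,\phi](X,Y)=\phi^2[X,Y]+[\phi X,\phi Y]-\phi[\phi X,Y]-\phi[X,\phi Y],
\]
and \emph{quasi-Sasakian} if moreover $d\Phi=0$. A quasi-Sasakian
structure is \emph{cosymplectic} if $d\eta=0$, and
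\emph{$a$-Sasakian} if $d\eta=2a\Phi$ for a constant $a\neq0$ (denoted
by $\alpha$ in \cite{geometry}); the \emph{Sasakian} case is $a=1$. It
has \emph{rank} $2p+1$ if $\eta\wedge(d\eta)^p\neq0$ and
$(d\eta)^{p+1}=0$ at every point. We do not assume that such a $p$
exists.

The following fact is classical (cf. \cite{blair0,blair1}).

\begin{lemma}\label{killing}
A quasi-Sasakian structure satisfies ${\mathcal L}_\xi\eta=0$,
${\mathcal L}_\xi\phi=0$ and ${\mathcal L}_\xi g=0$.
\end{lemma}
\begin{proof}
We have
$0=N(\xi,X)=-\phi({\mathcal L}_\xi\phi)X+({\mathcal L}_\xi\eta)(X)\xi$.
The two summands are orthogonal, so both vanish. Differentiating
$\eta\circ\phi=0$ we then get $\eta\circ{\mathcal L}_\xi\phi=0$, and
hence ${\mathcal L}_\xi\phi=0$. Finally ${\mathcal L}_\xi\Phi=0$ by
Cartan's formula, and $g=\Phi(\phi\,\cdot,\cdot)+\eta\otimes\eta$.
\end{proof}

From now on $(\alpha,\beta,\gamma)$ denotes an arbitrary even
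permutation of $(1,2,3)$. An \emph{almost $3$-contact metric manifold}
(\cite{kuo}) is a manifold $M^{4n+3}$ with three almost contact metric
structures $(\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ such that
\begin{equation}\label{relations}
\begin{gathered}
\phi_\gamma=\phi_\alpha\phi_\beta-\eta_\beta\otimes\xi_\alpha
=-\phi_\beta\phi_\alpha+\eta_\alpha\otimes\xi_\beta,\\
\xi_\gamma=\phi_\alpha\xi_\beta=-\phi_\beta\xi_\alpha,\qquad
\eta_\gamma=\eta_\alpha\circ\phi_\beta=-\eta_\beta\circ\phi_\alpha .
\end{gathered}
\end{equation}
The Reeb vector fields are orthonormal and span the \emph{vertical}
distribution $\mathcal V$; the \emph{horizontal} distribution is
${\mathcal H}={\mathcal V}^\perp$. Both are preserved by every
$\phi_\alpha$, and on $\mathcal H$ we have the quaternionic identities
$\phi_\alpha^2=-I$,
$\phi_\alpha\phi_\beta=-\phi_\beta\phi_\alpha=\phi_\gamma$. The last
relation in \eqref{relations}, together with
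$\eta_\alpha\circ\phi_\alpha=0$, can be written as
\begin{equation}\label{contraction}
i_{\xi_\alpha}\Phi_\alpha=0,\qquad
i_{\xi_\alpha}\Phi_\beta=\eta_\gamma=-i_{\xi_\beta}\Phi_\alpha .
\end{equation}
The manifold is called \emph{$3$-quasi-Sasakian},
\emph{$3$-cosymplectic}, \emph{$3$-$a$-Sasakian} or \emph{$3$-Sasakian}
when all three structures have the corresponding property.

\section{The rank of a $3$-quasi-Sasakian manifold}
Let $(M^{4n+3},\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ be
$3$-quasi-Sasakian. We write $L_\alpha={\mathcal L}_{\xi_\alpha}$ and
define skew-symmetric tensor fields $B_\alpha$ by
\[
d\eta_\alpha(X,Y)=g(X,B_\alpha Y).
\]
By Lemma \ref{killing}, $L_\alpha$ commutes with raising and lowering
indices, and $i_{\xi_\alpha}d\eta_\alpha=L_\alpha\eta_\alpha=0$, that
is, $B_\alpha\xi_\alpha=0$. Since the fundamental forms are closed,
Cartan's formula and \eqref{contraction} give
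$L_\alpha\Phi_\beta=d\eta_\gamma=-L_\beta\Phi_\alpha$. Therefore
\begin{equation}\label{liephi}
L_\alpha\phi_\alpha=0,\qquad
L_\alpha\phi_\beta=B_\gamma=-L_\beta\phi_\alpha .
\end{equation}

\begin{lemma}\label{brackets}
There is a constant $c$ such that $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$
for every even permutation $(\alpha,\beta,\gamma)$.
\end{lemma}
\begin{proof}
Applying $L_\beta$ to $\xi_\beta=\phi_\gamma\xi_\alpha$ we get
\[
0=B_\alpha\xi_\alpha+\phi_\gamma[\xi_\beta,\xi_\alpha]
=\phi_\gamma[\xi_\beta,\xi_\alpha].
\]
So $[\xi_\alpha,\xi_\beta]=c_\gamma\xi_\gamma$ for some function
$c_\gamma$. Applying $L_\alpha$ to $g(\xi_\beta,\xi_\gamma)=0$ we get
$c_\gamma-c_\beta=0$, so $c_1=c_2=c_3=:c$. As a bracket of Killing
vector fields, $c\xi_\gamma$ is Killing. Thus
$0={\mathcal L}_{c\xi_\gamma}g=dc\otimes\eta_\gamma+\eta_\gamma\otimes dc$,
which forces $dc=0$.
\end{proof}

Lowering the index in Lemma \ref{brackets} we obtain
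\begin{equation}\label{lieeta}
L_\alpha\eta_\alpha=0,\qquad
L_\alpha\eta_\beta=c\eta_\gamma=-L_\beta\eta_\alpha ,
\end{equation}
and, since $d$ commutes with Lie derivatives,
\begin{equation}\label{lieB}
L_\alpha B_\alpha=0,\qquad L_\alpha B_\beta=cB_\gamma .
\end{equation}
Comparison of \eqref{lieeta} with \eqref{contraction} shows that
$i_{\xi_\delta}d\eta_\alpha=L_\delta\eta_\alpha=c\,i_{\xi_\delta}\Phi_\alpha$
for every $\delta\in\{1,2,3\}$, that is,
\begin{equation}\label{vertical}
B_\alpha=c\phi_\alpha\quad\text{on }{\mathcal V}.
\end{equation}
So $B_\alpha$ preserves $\mathcal V$ and, being skew-symmetric, also
$\mathcal H$. By \eqref{lieeta}, $L_\alpha$ maps horizontal vector
fields to horizontal vector fields. It therefore acts as a derivation
on endomorphisms of $\mathcal H$, and \eqref{liephi} and \eqref{lieB}
hold for the restrictions to $\mathcal H$. We come to the main step.

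\begin{proposition}\label{key}
There is a smooth symmetric endomorphism $T$ of $\mathcal H$, commuting
with $\phi_1,\phi_2,\phi_3$, such that $B_\alpha=T\phi_\alpha$ on
$\mathcal H$ for each $\alpha$, and
\[
T^2=cT.
\]
\end{proposition}
\begin{proof}
All operators are restricted to $\mathcal H$. Applying $L_\beta$ to
$-\phi_\alpha=\phi_\gamma\phi_\beta=-\phi_\beta\phi_\gamma$ and using
\eqref{liephi}, we find
\begin{equation}\label{first}
B_\gamma=B_\alpha\phi_\beta=-\phi_\beta B_\alpha .
\end{equation}
The first equality, multiplied on the right by $\phi_\gamma$, gives
$B_\gamma\phi_\gamma=B_\alpha\phi_\alpha$. Hence
$T:=-B_\alpha\phi_\alpha$ does not depend on $\alpha$, and
$B_\alpha=T\phi_\alpha$. By the second equality $\phi_\beta$
anticommutes with $B_\alpha$, as it does with $\phi_\alpha$, so it
commutes with $T$. This holds for every $\beta$. Consequently the
adjoint of $T$ is $-\phi_\alpha B_\alpha=-\phi_\alpha T\phi_\alpha=T$.

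Since $L_\alpha$ annihilates $B_\alpha$ and $\phi_\alpha$, it
annihilates $T$. Applying $L_\alpha$ to $B_\beta=T\phi_\beta$ and using
\eqref{liephi} and \eqref{lieB}, we therefore get
$cB_\gamma=TB_\gamma$. Multiplication on the right by $-\phi_\gamma$
gives $cT=T^2$.
\end{proof}

\begin{theorem}\label{rank}
Let $M^{4n+3}$ be a $3$-quasi-Sasakian manifold, with
$[\xi_\alpha,\xi_\beta]=c\xi_\gamma$.
\begin{enumerate}
\item[(i)] If $c=0$, then $M$ is $3$-cosymplectic, so its three
structures have rank $1$.
\item[(ii)] If $c\neq0$, then $\mathcal H$ is the orthogonal sum of two
smooth distributions ${\mathcal E}^{4l}$ and ${\mathcal E}^{4m}$, of
constant dimensions $4l$ and $4m$ and invariant under every
$\phi_\alpha$, such that
\begin{equation}\label{deta}
d\eta_\alpha(X,Y)=c\,\Phi_\alpha(PX,PY),
\end{equation}
where $P$ is the orthogonal projection of $TM$ onto
${\mathcal E}^{4l+3}:={\mathcal E}^{4l}\oplus{\mathcal V}$. The three
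structures have rank $4l+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $c=0$, the symmetric operator $T$ has square zero, so $T=0$. In view
of \eqref{vertical}, $B_\alpha=0$ on all of $TM$, that is,
$d\eta_\alpha=0$.

If $c\neq0$, then $T/c$ is an orthogonal projection. Its rank equals
its trace, so it is continuous and hence constant. The image and the
kernel of $T$ are invariant under every $\phi_\alpha$, so their
dimensions are multiples of $4$; we call them ${\mathcal E}^{4l}$ and
${\mathcal E}^{4m}$, respectively. By Proposition \ref{key} and
\eqref{vertical}, $B_\alpha=c\phi_\alpha P$, which is \eqref{deta}. It
follows that
\begin{equation}\label{kernel}
\ker d\eta_\alpha={\mathcal E}^{4m}\oplus\langle\xi_\alpha\rangle .
\end{equation}
This kernel has codimension $4l+2$ and $\eta_\alpha$ does not vanish on
it. Thus $(d\eta_\alpha)^{2l+2}=0$ and
$\eta_\alpha\wedge(d\eta_\alpha)^{2l+1}\neq0$ at every point.
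\end{proof}

So every $3$-quasi-Sasakian manifold has a well-defined rank.

\begin{corollary}\label{extreme}
If the rank of a $3$-quasi-Sasakian manifold $M^{4n+3}$ has the form
$4l+1$, then $l=0$ and $M$ is $3$-cosymplectic. If the rank is $4n+3$,
then $M$ is $3$-$\frac c2$-Sasakian.
\end{corollary}
\begin{proof}
The first hypothesis excludes case (ii) of Theorem \ref{rank}. The
second gives $c\neq0$ and $P=I$, so that $d\eta_\alpha=c\Phi_\alpha$.
\end{proof}

\begin{remark}
Lemma \ref{brackets} is Theorem 4.2 of \cite{mag}, where it is obtained
from Kanemaki's formula for $\nabla\phi$ (\cite{kanemaki}); up to a
constant factor, $T$ is the horizontal part of the symmetric tensor in
that formula. Equations \eqref{lieB} and \eqref{first} correspond to
\cite[Lemma 3.2]{geometry} and \cite[Lemmas 5.2 and 5.3]{mag}. The
short cut lies in the last paragraph of the proof of Proposition
\ref{key}. With \eqref{liephi} it gives
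$L_\alpha\phi_\beta=c\phi_\gamma P$ for $c\ne0$ and
$L_\alpha\phi_\beta=0$ for $c=0$, which is the central Proposition 3.5
of \cite{geometry}.
\end{remark}

\section{Splitting of $3$-quasi-Sasakian manifolds of rank $4l+3$}
We need a familiar fact of linear algebra (cf. \cite{hitchin} and
\cite[Lemma 2.1]{bande}).

\begin{lemma}\label{recover}
Let $W$ be a subspace of ${\mathcal H}_p$, $p\in M$, invariant under
$\phi_1,\phi_2,\phi_3$. The restrictions to $W$ of
$\Phi_1,\Phi_2,\Phi_3$ determine those of $\phi_1,\phi_2,\phi_3$ and
$g$.
\end{lemma}
\begin{proof}
For $X,Y\in W$ we have
\[
\Phi_\alpha(X,\phi_\beta Y)=\Phi_\gamma(X,Y),\qquad
g(X,Y)=\Phi_\alpha(\phi_\alpha X,Y).
\]
By the second identity $\Phi_\alpha$ is non-degenerate on $W$. So the
first determines each $\phi_\beta$, and then the second determines $g$.
\end{proof}

\begin{theorem}\label{splitting}
Let $(M^{4n+3},\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ be a
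$3$-quasi-Sasakian manifold of rank $4l+3$, with
$[\xi_\alpha,\xi_\beta]=c\xi_\gamma$, and put $m=n-l$. Then $c\neq0$,
and every point has a neighborhood which is the Riemannian product of a
$3$-$\frac c2$-Sasakian manifold
$(M',\phi'_\alpha,\xi'_\alpha,\eta'_\alpha,g')$ of dimension $4l+3$ and
a hyper-K\"{a}hler manifold $(M'',J_\alpha,g'')$ of dimension $4m$. The
factors are tangent to ${\mathcal E}^{4l+3}$ and ${\mathcal E}^{4m}$,
and $\phi_\alpha=\phi'_\alpha\oplus J_\alpha$,
$\xi_\alpha=(\xi'_\alpha,0)$.
\end{theorem}
\begin{proof}
We are in case (ii) of Theorem \ref{rank}. The $2$-forms
\[
\Theta_\alpha:=\Phi_\alpha-\tfrac1c\,d\eta_\alpha
\]
are closed, and by \eqref{deta} and \eqref{kernel}
\[
{\mathcal E}^{4l+3}=\ker\Theta_\alpha,\qquad
{\mathcal E}^{4m}=\ker d\eta_1\cap\ker d\eta_2\cap\ker d\eta_3 .
\]
The kernel of a closed form $\omega$ is involutive, by Cartan's formula
and the identity
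$i_{[X,Y]}\omega={\mathcal L}_Xi_Y\omega-i_Y{\mathcal L}_X\omega$. By
the Frobenius theorem each of the two distributions is thus locally
tangent to the fibers of a submersion. As they are complementary, the
two submersions together identify a neighborhood of the given point
with a product of open balls $M'\times M''$, in such a way that at the
point $(x,y)$ we have ${\mathcal E}^{4l+3}=T_xM'$ and
${\mathcal E}^{4m}=T_yM''$.

Vectors tangent to $M''$ annihilate $\eta_\alpha$ and $d\eta_\alpha$,
so $\eta_\alpha$ is the pull-back of a form $\eta'_\alpha$ on $M'$.
Vectors tangent to $M'$ annihilate the closed form $\Theta_\alpha$, so
it is the pull-back of a closed form $\Omega_\alpha$ on $M''$. Omitting
the pull-backs,
\begin{equation}\label{sum}
\eta_\alpha=\eta'_\alpha,\qquad
\Phi_\alpha=\tfrac1c\,d\eta'_\alpha+\Omega_\alpha .
\end{equation}

The subspaces $T_xM'$ and $T_yM''$ are orthogonal and
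$\phi_\alpha$-invariant. By \eqref{sum} and Lemma \ref{recover}, the
restrictions of $\phi_\alpha$ and $g$ to $T_yM''$ do not depend on $x$.
They define an almost hyper-Hermitian structure $(J_\alpha,g'')$ on
$M''$ with fundamental forms $\Omega_\alpha$. In $T_xM'$, neither
${\mathcal E}^{4l}$ nor $\xi_\alpha$ depends on $y$: the former is
$\bigcap_\alpha\ker\eta'_\alpha$, and by \eqref{kernel} the latter is
the only vector in $\ker d\eta'_\alpha$ on which $\eta'_\alpha$ equals
$1$. The restrictions of $\phi_\alpha$ and $g$ to the orthogonal sum
$T_xM'={\mathcal E}^{4l}\oplus{\mathcal V}$ are then independent of
$y$. This holds on ${\mathcal E}^{4l}$ by \eqref{sum} and Lemma
\ref{recover}, and on $\mathcal V$ by \eqref{relations} and the
orthonormality of the $\xi_\alpha$. We obtain an almost $3$-contact
metric structure $(\phi'_\alpha,\xi'_\alpha,\eta'_\alpha,g')$ on $M'$
with $d\eta'_\alpha=c\Phi'_\alpha$, and we have $g=g'+g''$,
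$\phi_\alpha=\phi'_\alpha\oplus J_\alpha$,
$\xi_\alpha=(\xi'_\alpha,0)$.

Finally, consider the equation
$[\phi_\alpha,\phi_\alpha]+d\eta_\alpha\otimes\xi_\alpha=0$. On vector
fields of $M'$ it says that the structures of $M'$ are normal, so $M'$
is $3$-$\frac c2$-Sasakian. On vector fields of $M''$ it says that
$[J_\alpha,J_\alpha]=0$. Since $d\Omega_\alpha=0$, the manifold $M''$
is hyper-K\"{a}hler.
\end{proof}

\section{Transverse geometry and normality}
In \cite{geometry} the splitting comes after the study of the canonical
foliations. The order can now be reversed: Theorems 5.4--5.6 of that
paper are read off from the local product.

\begin{corollary}
On a $3$-quasi-Sasakian manifold of rank $4l+3$ the following
distributions define Riemannian foliations:
\begin{enumerate}
\item[(i)] ${\mathcal E}^{4m}$, with hyper-K\"{a}hler leaves and
$3$-$\frac c2$-Sasakian local leaf spaces;
\item[(ii)] ${\mathcal E}^{4l+3}$, with $3$-$\frac c2$-Sasakian leaves
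and hyper-K\"{a}hler local leaf spaces;
\item[(iii)] ${\mathcal E}^{4m}\oplus{\mathcal V}$, with
$3$-quasi-Sasakian leaves of rank $3$ and quaternionic-K\"{a}hler local
leaf spaces.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two foliations are given by the projections of
$M'\times M''$ onto its factors. For the third, $\mathcal V$ is
integrable by Lemma \ref{brackets}. The leaves are locally the products
of $M''$ with the leaves of $\mathcal V$ in $M'$, which are
$3$-$\frac c2$-Sasakian by restriction, and the local leaf spaces are
those of $\mathcal V$ in $M'$. With $a=\frac c2$, the structure
$(\phi'_\alpha,a^{-1}\xi'_\alpha,a\eta'_\alpha,a^2g')$ is $3$-Sasakian.
We conclude by Ishihara's theorem \cite{ishihara} that the vertical
foliation of a $3$-Sasakian manifold is Riemannian with
quaternionic-K\"{a}hler local leaf spaces.
\end{proof}

Our proof made very little use of normality. To exploit this we recall
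Hitchin's lemma (\cite[Lemma 6.8]{hitchin}): if the three fundamental
$2$-forms of an almost hyper-Hermitian manifold are closed, then its
three almost complex structures are integrable. We apply it to a cone,
following the idea of Kashiwada \cite{kashiwada}.

\begin{corollary}
An almost $3$-contact metric manifold is $3$-quasi-Sasakian if and only
if its fundamental $2$-forms are closed and its Reeb vector fields are
Killing.
\end{corollary}
\begin{proof}
The conditions are necessary by Lemma \ref{killing}. Conversely, they
give $L_\alpha g=0$ and $L_\alpha\Phi_\alpha=0$, hence
$L_\alpha\eta_\alpha=0$ and $L_\alpha\phi_\alpha=0$. These are the
conclusions of Lemma \ref{killing}. Beyond them, normality served in
\S\S 3--4 only to assert that the structures obtained there are normal
or integrable. So either $c=0$ and $d\eta_\alpha=0$, in which case we
take $M'=M$ and let $M''$ be a point, or $M$ is locally the product
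$M'\times M''$ constructed in the proof of Theorem \ref{splitting}. In
both cases $d\Phi'_\alpha=0$, $d\eta'_\alpha=c\Phi'_\alpha$ and
$d\Omega_\alpha=0$.

By Hitchin's lemma the $J_\alpha$ are integrable. On
$M'\times\mathbb R$ put
\[
J'_\alpha X=\phi'_\alpha X+\eta'_\alpha(X)\partial_t\quad(X\in TM'),
\qquad J'_\alpha\partial_t=-\xi'_\alpha .
\]
By \eqref{relations} these tensors and the metric $e^{ct}(g'+dt^2)$
form an almost hyper-Hermitian structure. Its fundamental forms are
$e^{ct}(\Phi'_\alpha+dt\wedge\eta'_\alpha)$, with differentials
$e^{ct}dt\wedge(c\Phi'_\alpha-d\eta'_\alpha)=0$. So each $J'_\alpha$ is
integrable, which is equivalent to the normality of
$(\phi'_\alpha,\xi'_\alpha,\eta'_\alpha)$ (cf. \cite{blair1}). The
tensor $[\phi_\alpha,\phi_\alpha]+d\eta_\alpha\otimes\xi_\alpha$ of the
product is the direct sum of the corresponding tensor of $M'$ and of
$[J_\alpha,J_\alpha]$, hence it vanishes.
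\end{proof}

\begin{remark}
The splitting in Theorem \ref{splitting} need not be global, even for
compact manifolds. An example of dimension $11$ and rank $7$ is given
in \cite{examples}.
\end{remark}

\end{document}
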